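\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\KL}[2]{D(#1\parallel #2)}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hel}{\mathrm{Hel}}
\DeclareMathOperator{\tr}{tr}

\title{Nonlinear Large Deviations: Beyond Covering Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a function $f$ of $n$ independent random variables in Banach spaces, Yan bounded the error of the mean field approximation by the logarithm of a covering number of the gradients of $f$, a penalty $n\epsilon$ for the covering radius, and several smoothness terms. We show that the covering can be replaced by a single ball, charged by its probability under the Gibbs measure, and that $n\epsilon$ can be replaced by $n\epsilon^2$. The coefficients depend only on a lower bound for the Hessian, and this dependence is of optimal order. We also prove a converse. For bounded Hessians, a small-ball condition on the gradient is necessary and sufficient for the mean field approximation. For interactions of bounded order, it determines the error of each individual model up to a constant factor.
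\end{abstract}

\section{Introduction}

The nonlinear large deviation theory of Chatterjee and Dembo \cite{CD} rests on a mean field approximation for $\log\E_\mu[e^{f(X)}]$, where $\mu$ is uniform on the hypercube. The approximation is accurate when $f$ is smooth and its gradients can be covered by few balls of radius $\epsilon\sqrt n$. Yan \cite{Yan} extended this to products of compactly supported measures on Banach spaces. Later work removed the smoothness terms. Eldan \cite{El1} did so on the hypercube, using the Gaussian width of the set of gradients. Austin \cite{Aus} treated general product spaces, using discrete gradients. Augeri \cite{Aug1} treated compactly supported measures on $\RR^n$, using nets of the convex hull of the gradients, and in \cite{Aug2} she bounded the error on the hypercube by a constant times the Rademacher width. Estimates of a different kind are available for quadratic $f$ \cite{El2} and for strongly log-concave measures \cite{LMY}.

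The general results above ask for control of the whole set of gradients, and they give sufficient conditions only. Those based on coverings pay at least $n\epsilon$ for the radius. In this work we return to Yan's setting and make a different use of the second derivative. We show that it suffices for the gradient to fall in \emph{one} ball with a Gibbs probability that is not too small, and that the radius costs only $n\epsilon^2$ (Theorem \ref{main}). When distances between gradients are measured by relative entropy, this condition is also necessary (Theorem \ref{char}).

\subsection{The main results}

We use the setting of \cite{Yan}. For $i\in[n]$, let $W_i$ be a compact convex subset of a real Banach space $V_i$, of diameter at most $M$, and let $\mu_i$ be a probability measure on $W_i$. Write $V$, $W$ and $\mu$ for the products. Let $f:V\to\RR$ be twice Fr\'echet differentiable, with partial differentials $f_i(x)\in V_i^*$ and $f_{ij}(x)$, and suppose that $\|f_{ij}(x)\|\le c_{ij}$ on $W$. Fix a number $L\ge1$ such that
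\begin{equation}\label{defL}
f(y)\ge f(x)+f'(x)(y-x)-\frac{L}{2M^2}\sum_{i=1}^n\|y_i-x_i\|^2\qquad\text{for all }x,y\in W.
\end{equation}
This is not an additional assumption, since $L=\max\{1,M^2\|(c_{ij})\|_\op\}$ always works. Only the negative part of the Hessian matters, however. For instance, $L=1$ works for every convex $f$.

Let $Z=\int e^f\dd\mu$, and let $\tmu=Z^{-1}e^f\mu$ be the Gibbs measure. Denote the mean of a measure $\nu$ by $m(\nu)$, and relative entropy by $\KL{\cdot}{\cdot}$. The mean field value and its error are
\[
\Psi:=\sup_\nu\{f(m(\nu))-\KL{\nu}{\mu}\},\qquad \cE:=\log Z-\Psi,
\]
where $\nu$ ranges over product probability measures on $W$. Over the same class we define
\[
R:=\log Z-\sup_\nu\Big\{\int f\dd\nu-\KL{\nu}{\mu}\Big\}=\inf_\nu\KL{\nu}{\tmu}.
\]
As we recall in Section \ref{sec-lower}, the two errors differ only by a diagonal term:
\begin{equation}\label{ER}
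|\cE-R|\le\gamma:=\frac{M^2}{2}\sum_{i=1}^nc_{ii}.
\end{equation}

Fix $\epsilon>0$. For $d=(d_1,\dots,d_n)\in V^*$ set
\[
W(d):=\Big\{x\in W:\ \sum_{i=1}^n\|f_i(x)-d_i\|^2\le n\epsilon^2\Big\},\qquad p(\epsilon):=\sup_{d\in V^*}\tmu(W(d)).
\]
As in \cite{Yan}, $\cD(\epsilon)$ is a finite subset of $V^*$ such that the sets $W(d)$, $d\in\cD(\epsilon)$, cover $W$. Clearly $p(\epsilon)\ge1/|\cD(\epsilon)|$. Yan's main result \cite[Theorem 1]{Yan} states that
\begin{equation}\label{yan}
-\gamma\le\cE\le\log|\cD(\epsilon)|+B_1+B_2+\log2.
\end{equation}
Here $B_1\ge0$ and $B_2\ge Mn\epsilon$ are explicit in terms of uniform bounds on $f$, $f_i$ and $f_{ij}$. Our first theorem is the following.

\begin{theorem}\label{main}
Let $r:=M\epsilon\sqrt n+M^2(\sum_ic_{ii}^2)^{1/2}$. Then $\cE\ge-\gamma$, and
\begin{align}
\cE&\le\Big(L\sqrt{\log(1/p(\epsilon))}+\sqrt{(L+1)/2}\;r\Big)^2+\gamma,\label{ball}\\
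\cE&\le32\big(L\log(2L)\log|\cD(\epsilon)|+r^2\big)+\gamma,\label{quad}\\
\cE&\le\log|\cD(\epsilon)|+Mn\epsilon.\label{lin}
\end{align}
\end{theorem}

The main estimates are \eqref{ball} and \eqref{quad}. If $L$ and $M$ are bounded and $c_{ii}=0$, then \eqref{ball} reads
\[
0\le\cE\le C\big(\log(1/p(\epsilon))+n\epsilon^2\big).
\]
When a full covering is available, \eqref{quad} reduces the dependence on $L$ and makes the coefficient of $M^2n\epsilon^2$ absolute. The estimate \eqref{lin} is a version of \cite[Theorem 1.1]{Aug1} for Banach spaces that needs no convex hull. We include it because it improves on \eqref{yan} however large $L$ is. The lower bound is Yan's.

\begin{remark}\label{rem}
Suppose that $L$ and $M$ are bounded, $c_{ii}=0$, and $\log|\cD(\epsilon)|\le\epsilon^{-\alpha}$. A linear penalty gives $\cE=O(n^{\alpha/(\alpha+1)})$, while \eqref{quad} gives $O(n^{\alpha/(\alpha+2)})$. The gain from \eqref{ball} can be much larger. For $f(x)=-n^{-1}(\sum_{j\le n/2}x_{2j-1}x_{2j})^2$ on the hypercube, both $\log|\cD(1/4)|$ and the Gaussian and Rademacher widths of the gradient set are of order $n$, but \eqref{ball} gives $\cE=O(1)$. See Section \ref{sec-sharp}.
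\end{remark}

We turn to the converse. Here the linear structure plays no role, so the $W_i$ may be any compact metric spaces and $f$ any continuous function on $W$. Let $x^{i,z}$ be the point $x$ with its $i$th coordinate replaced by $z$. For $y,y'\in W$ put $\partial_i^{y,y'}f(x):=f(x^{i,y_i})-f(x^{i,y_i'})$. Fix $K\ge1$ such that
\begin{equation}\label{defK}
\Big\|\big(\partial_i^{y,y'}\partial_j^{z,z'}f(x)\big)_{i,j\in[n]}\Big\|_\op\le K\qquad\text{for all }x,y,y',z,z'\in W.
\end{equation}
These matrices have zero diagonal. In Yan's setting one can take $K=\max\{1,M^2\|(c_{ij})\|_\op\}$.

The discrete gradient of $f$ at $x$ is encoded by the conditional laws $\tmu_i^x(\mathrm{d}z)\propto e^{f(x^{i,z})}\mu_i(\mathrm{d}z)$. Let $\mathcal P$ be the set of product probability measures $\nu$ such that each $\mathrm{d}\nu_i/\mathrm{d}\mu_i$ is positive and continuous. Define
\[
\Phi_\nu(x):=\sum_{i=1}^n\KL{\nu_i}{\tmu_i^x},\qquad S:=\inf_{\nu\in\mathcal P}\Big\{-\log\int e^{-\Phi_\nu}\dd\tmu\Big\}.
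\]
Thus $S$ is a small-ball exponent for the gradient, with the norm replaced by relative entropy. In Yan's setting, take $\nu\propto e^d\mu$. The function $z\mapsto f(x^{i,z})-d_i(z)$ has oscillation at most $M\|f_i(x)-d_i\|+M^2c_{ii}$, so Hoeffding's lemma gives $\Phi_\nu\le r^2/8$ on $W(d)$. Hence
\begin{equation}\label{Sp}
S\le\log(1/p(\epsilon))+r^2/8.
\end{equation}

\begin{theorem}\label{char}
For every $f$ and $\mu$ as above,
\begin{equation}\label{two}
\frac{R}{21K^4}\le S\le6K^2\max\{R,\,n^{1/3}R^{2/3}\}.
\end{equation}
If $f$ is a sum of continuous functions, each depending on at most $k$ coordinates, then also
\begin{equation}\label{kbody}
S\le1200\,Ke^{2K^2}\,k\,R.
\end{equation}
\end{theorem}

The constants do not depend on the spaces $W_i$ or on $\mu$. For $t\ge0$ we have
\[
e^{-t}\tmu(\Phi_\nu\le t)\le\int e^{-\Phi_\nu}\dd\tmu\le\tmu(\Phi_\nu\le t)+e^{-t}.
\]
So for any sequence of models with $K$ bounded, \emph{$R=o(n)$ if and only if there are $\delta_n\to0$ and $\nu\in\mathcal P$ with $\tmu(\Phi_\nu\le\delta_nn)\ge e^{-\delta_nn}$.} If $k$ is also bounded, then $R$ and $S$ are of the same order.

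\subsection{Applications}

We first test the bounds on the hypercube. We then derive a covariance estimate and apply it to vector spin models.

\subsubsection{Worst-case errors on the hypercube}

\begin{theorem}\label{sharp}
Let $W_i=[-1,1]$ and $M=2$, and let $\mu_i$ be uniform on $\{-1,1\}$. There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item[(i)] For $L\ge64$ and all large even $n$, there is an $f$ satisfying \eqref{defL}, with $c_{ii}\le L/n$, such that
\[
\cE\ge cn/L,\qquad\log(1/p(L/n))\le Cn/L^3,\qquad p(32/L)\ge1/2.
\]
\item[(ii)] For $L\ge1$, $\epsilon\le1/4$ and $\log(n+1)\le\ell\le n\epsilon$, there is an $f$ satisfying \eqref{defL}, with $c_{ii}=0$ and $\log|\cD(\epsilon)|\le\ell$, such that
\[
\cE\ge c\min\{n\epsilon,\ n\epsilon^2+L\ell/\log n\}.
\]
\item[(iii)] For $k\ge2$ dividing $n$, there is a polynomial $f$ of degree $k$ with $K=4$, $0<R\le n/(2k^3)$ and $S\ge n/(10k^2)$.
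\item[(iv)] There is a sequence of functions $f$ with $S=o(n)$ and $R\ge cn$.
\end{enumerate}
\end{theorem}

In (i), the bound \eqref{ball} is of order $n/L$ for both values of $\epsilon$, each time through only one of its terms. So the coefficients $L^2$ of $\log(1/p(\epsilon))$ and $(L+1)/2$ of $r^2$ are both of optimal order. In the range of (ii), Theorem \ref{main} gives $\cE\le C\min\{n\epsilon,\ n\epsilon^2+L\log(2L)\ell\}$. The worst-case error for a given covering number is therefore determined, except for logarithmic factors in the last term. By (iii), neither the exponents in $n^{1/3}R^{2/3}$ nor the factor $k$ in Theorem \ref{char} can be improved. By (iv), the dependence on $K$ in the lower bound of \eqref{two} cannot be removed. We have not determined the best dependence on $K$.

\subsubsection{A bound by the covariance of the gradient}

\begin{theorem}\label{cov}
In the setting of Theorem \ref{main}, let the $V_i$ be finite-dimensional Euclidean spaces, and let $\Sigma$ be the covariance matrix of $\nabla f(X)$ for $X\sim\tmu$. Then
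\[
\cE\le2L^2\log\det\big(I+4M^2L^{-1}\Sigma\big)+4LM^4\sum_{i=1}^nc_{ii}^2+\gamma.
\]
\end{theorem}

For quadratic $f$ with interaction matrix $Q$, Eldan \cite{El2} proved the bound $3\log\det(I+|Q|\operatorname{Cov}(\tmu))$. Theorem \ref{cov} applies to general $f$. For quadratic $f$, the matrix $\Sigma$ is of second order in $Q$, so for bounded $L$ small eigenvalues cost less.

\subsubsection{Vector spin models}

As in \cite[Section 1.2.3]{Yan}, let all $\mu_i$ equal a measure $\mu_1$ on the unit ball of $\RR^N$, and let
\[
f(x)=\frac12\sum_{i,j=1}^nA_n(i,j)\,x_i^TJx_j+\sum_{i=1}^nx_i^Th,
\]
where $J$ and $A_n$ are symmetric and $A_n$ has zero diagonal. Let $\lambda_1,\dots,\lambda_{nN}$ be the eigenvalues of $A_n\otimes J$, and let $\Sigma_0$ be the covariance matrix of $\mu_1$.

\begin{theorem}\label{spin}
Let $L=\max\{1,-4\min_a\lambda_a\}$. For every $\epsilon>0$,
\begin{equation}\label{spinbound}
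0\le\cE\le32Ln\epsilon^2+4L^2\sum_a\log_+(|\lambda_a|/\epsilon).
\end{equation}
Now fix $N,J,h,\mu_1$ with $\Sigma_0J\Sigma_0\ne0$. If $\|A_n\|_\op$ is bounded, then $\cE=o(n)$ if and only if $\tr(A_n^2)=o(n)$. If $\max_i\sum_j|A_n(i,j)|$ is bounded, then $\cE\ge c\tr(A_n^2)$ with $c>0$ independent of $n$.
\end{theorem}

The sufficiency of $\tr(A_n^2)=o(n)$ is due to Basak and Mukherjee \cite{BM} and Yan \cite{Yan}. For an example, let $A_n$ be the normalized adjacency matrix of a $\Delta$-regular graph with all but one eigenvalue $O(\Delta^{-1/2})$, where $\Delta\log\Delta\le n$. Taking $\epsilon$ of order $\Delta^{-1/2}$ shows that $\cE$ is of exact order $n/\Delta$. For Ising spins, the bound in \cite{Aug2} is $O(n/\sqrt\Delta)$.

\medskip
Section \ref{sec-outline} outlines the proof of Theorem \ref{main}, and Section \ref{sec-main} gives the details. Theorem \ref{char} is proved in Section \ref{sec-char}, and the applications in Section \ref{sec-app}.

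\section{Proof outline of Theorem \ref{main}}\label{sec-outline}

For $d\in V^*$ write $\Lambda(d):=\log\int e^d\dd\mu$ and $\mu^d:=e^{d-\Lambda(d)}\mu$. This is a product measure.

(1) We condition $\tmu$ on $W(d)$, and move the resulting measure $\rho$ to $\mu^d$ along a path $(\rho_s)_{s\in[0,1]}$. The path comes from Marton's coupling \cite{Mar} and has a length $w$. The relative entropy with respect to $\mu^d$ drops by at least $(s-s^2/2)w^2$ along it.

(2) On $W(d)$ the gradient of $f-d$ is small. By \eqref{defL}, the mean of $f-d$ then drops by at most $srw+Ls^2w^2/2$. Together with (1), this gives
\[
\KL{\rho_s}{\tmu}\le\log\frac1{\tmu(W(d))}+srw-sw^2+\frac{L+1}{2}s^2w^2.
\]
This is a comparison of the kind that underlies HWI inequalities \cite{OV,GRST}.

(3) The left side is nonnegative. At a well-chosen intermediate time, this forces $w$ to be small. At $s=1$, the same inequality then bounds $\KL{\mu^d}{\tmu}$, which proves \eqref{ball}. In \cite{CD,Yan}, $f(X)$ is instead compared with $f$ at the vector of conditional means. That comparison uses second moments, and so says nothing on events of exponentially small probability.

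(4) For \eqref{quad}, we add to the Gibbs variational problem a penalty $(\tau-1)\KL{\cdot}{\mu^d}$. The optimizer is a Gibbs measure for $f/\tau$ plus a linear term. This function has the same covering number at radius $\epsilon/\tau$, and curvature $L/\tau$. We double $\tau$ repeatedly, bounding each loss by steps (1) and (2), until the curvature is at most $1$.

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{The lower bound part}\label{sec-lower}

Let $Y\in W$ have independent coordinates and mean $y$. Replace $Y_i$ by $y_i$, one coordinate at a time, and expand in that coordinate around $y_i$. The linear term has mean zero, so
\begin{equation}\label{jensen}
|\E f(Y)-f(y)|\le\frac12\sum_{i=1}^nc_{ii}\,\E\|Y_i-y_i\|^2.
\end{equation}
This proves \eqref{ER}. Since $R\ge0$, we get $\cE\ge-\gamma$.

\subsection{The upper bound part}

Below, $|\cdot|$ is the Euclidean norm.

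\subsubsection{The path of measures}

The next proposition uses Marton's coupling \cite{Mar}. On finite spaces, it is a case of the displacement convexity of Gozlan, Roberto, Samson and Tetali \cite{GRST}. We give a direct proof.

\begin{proposition}\label{path}
Let $\nu$ be a product probability measure on $W$, and let $X\sim\rho$, where $\rho$ has a bounded density with respect to $\nu$. There are a measurable map $\alpha:W\to[0,1]^n$ and random points $Y^s\sim\rho_s$, $s\in[0,1]$, with the following properties. Given $X$, the coordinates of $Y^s$ are independent and $\PP(Y_i^s\ne X_i\mid X)\le s\alpha_i(X)$. Moreover $\rho_1=\nu$, and with $w^2:=\E|\alpha(X)|^2$,
\begin{equation}\label{drop}
\KL{\rho}{\nu}-\KL{\rho_s}{\nu}\ge\max\big\{s\KL{\rho}{\nu},\ (s-s^2/2)w^2\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u_i$ be the density, with respect to $\nu_i$, of the law of $X_i$ given $X_1,\dots,X_{i-1}$. Put $\alpha_i(X):=(1-1/u_i(X_i))_+$. Given $X$, and independently over $i$, let $Y_i^s=X_i$ with probability $1-s\alpha_i(X)$. Otherwise draw $Y_i^s$ from the probability measure proportional to $(1-u_i)_+\nu_i$. If $(1-u_i)_+\nu_i=0$, then $\alpha_i(X)=0$ almost surely and no draw is needed.

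The variables $Y_j^s$ with $j<i$ are obtained from $X_1,\dots,X_{i-1}$ by independent randomization. Also $\int(u_i-1)_+\dd\nu_i=\int(1-u_i)_+\dd\nu_i$. Hence, given $(X_j,Y_j^s)_{j<i}$, the variable $Y_i^s$ has density
\[
u_i-s(u_i-1)_++s(1-u_i)_+=(1-s)u_i+s
\]
with respect to $\nu_i$. In particular $\rho_1=\nu$. Let $\eta(u)=u\log u-u+1$. The chain rule and the convexity of relative entropy give
\[
\KL{\rho}{\nu}=\sum_i\E\int\eta(u_i)\dd\nu_i,\qquad\KL{\rho_s}{\nu}\le\sum_i\E\int\eta((1-s)u_i+s)\dd\nu_i.
\]
Since $\eta$ is convex and $\eta(1)=0$, we have $\eta(u)-\eta((1-s)u+s)\ge s\eta(u)\ge0$. This gives the first bound in \eqref{drop}. For $u>1$, concavity of the logarithm gives
\[
-\frac{\mathrm d}{\mathrm ds}\eta((1-s)u+s)=(u-1)\log((1-s)u+s)\ge(1-s)(u-1)\log u\ge(1-s)\frac{(u-1)^2}{u}.
\]
The second bound follows by integrating in $s$, because $w^2=\sum_i\E\int_{\{u_i>1\}}(u_i-1)^2u_i^{-1}\dd\nu_i$.
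\end{proof}

\subsubsection{The comparison with a product measure}

Let $g:W\to\RR$ and $\mathsf r:W\to[0,\infty)$ be bounded and measurable. We say that $g$ is \emph{$(\mathsf r,L)$-stable} if
\[
\E g(Y)\ge g(x)-\mathsf r(x)|\beta|-\frac L2|\beta|^2
\]
for all $x\in W$, all $\beta\in[0,1]^n$, and all random $Y\in W$ with independent coordinates such that $\PP(Y_i\ne x_i)\le\beta_i$.

\begin{lemma}\label{stable}
For $d\in V^*$, the function $g=f-d$ is $(\mathsf r_d,L)$-stable, where
\[
\mathsf r_d(x):=M\Big(\sum_i\|f_i(x)-d_i\|^2\Big)^{1/2}+M^2\Big(\sum_ic_{ii}^2\Big)^{1/2}.
\]
In particular $\mathsf r_d\le r$ on $W(d)$.
\end{lemma}

\begin{proof}
Let $y$ be the mean of $Y$. Then $\|y_i-x_i\|\le M\beta_i$ and $\E\|Y_i-y_i\|^2\le M^2\beta_i+M^2\beta_i^2\le2M^2\beta_i$. By \eqref{jensen} and then \eqref{defL},
\[
\E g(Y)\ge g(y)-M^2\sum_ic_{ii}\beta_i\ge g(x)-\sum_i\big(M\|f_i(x)-d_i\|+M^2c_{ii}\big)\beta_i-\frac L2|\beta|^2.
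\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{compare}
Let $\nu$ be a product probability measure, let $g$ be $(\mathsf r,L)$-stable with $L\ge1$, and let $\pi\propto e^g\nu$. Let $\rho$ be a probability measure with bounded density with respect to $\nu$, such that $\KL{\rho}{\pi}\le\ell$ and $(\int\mathsf r^2\dd\rho)^{1/2}\le\bar r$. Then
\begin{align}
\KL{\nu}{\pi}&\le\big(L\sqrt\ell+\sqrt{(L+1)/2}\;\bar r\big)^2,\label{cmp1}\\
\KL{\rho}{\nu}&\le8(L\ell+\bar r^2).\label{cmp2}
\end{align}
\end{proposition}

\begin{proof}
Take the path of Proposition \ref{path}. Stability, applied given $X$ with $\beta=s\alpha(X)$, yields $\E g(X)-\E g(Y^s)\le s\bar rw+Ls^2w^2/2$. For every probability measure $\zeta$ we have $\KL{\zeta}{\pi}=\KL{\zeta}{\nu}-\int g\dd\zeta+\log\int e^g\dd\nu$. Therefore
\begin{equation}\label{key}
0\le\KL{\rho_s}{\pi}\le\ell+s\bar rw+\frac L2s^2w^2-\big(\KL{\rho}{\nu}-\KL{\rho_s}{\nu}\big).
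\end{equation}
By \eqref{drop}, the right side is at most $\ell-sw(w-\bar r)+(L+1)s^2w^2/2$. If $w>\bar r$, take $s=(w-\bar r)/((L+1)w)\in(0,1)$ to get $(w-\bar r)^2\le2(L+1)\ell$. So in all cases
\[
w\le w_0:=\bar r+\sqrt{2(L+1)\ell}.
\]
Now take $s=1$. Since $L\ge1$,
\[
\KL{\nu}{\pi}\le\ell+\bar rw_0+\frac{L-1}{2}w_0^2=L^2\ell+L\bar r\sqrt{2(L+1)\ell}+\frac{L+1}{2}\bar r^2,
\]
which is \eqref{cmp1}.

Write $D=\KL{\rho}{\nu}$. At $s=1$, \eqref{drop} gives $w^2\le2D$. Use \eqref{key} at $s=1/(2L)$, with the first bound in \eqref{drop}. We obtain $D/2\le2L\ell+\bar r\sqrt{2D}\le2L\ell+2\bar r^2+D/4$, which is \eqref{cmp2}.
\end{proof}

\subsubsection{Proof of \eqref{ball}}

Let $d$ satisfy $\tmu(W(d))>0$. Apply \eqref{cmp1} with $\nu=\mu^d$, $g=f-d$, $\pi=\tmu$ and $\rho=\tmu(\,\cdot\mid W(d))$. We may take $\ell=\log(1/\tmu(W(d)))$ and, by Lemma \ref{stable}, $\bar r=r$. Since $\cE\le R+\gamma\le\KL{\mu^d}{\tmu}+\gamma$, optimizing over $d$ proves \eqref{ball}. \qed

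\subsubsection{Proof of \eqref{quad}}

Put $\ell=\log|\cD(\epsilon)|$. For $\tau\ge1$, $d\in V^*$ and a probability measure $\zeta$ on $W$ with $\KL{\zeta}{\mu}<\infty$, define
\[
F_{\tau,d}(\zeta):=\int f\dd\zeta-\KL{\zeta}{\mu}-(\tau-1)\KL{\zeta}{\mu^d},\qquad\phi(\tau):=\sup_d\max_\zeta F_{\tau,d}(\zeta).
\]
Then $\phi(1)=\log Z$. Fix $\tau$ and $d$, and let $\pi\propto e^{(f+(\tau-1)d)/\tau}\mu$. Since $\KL{\zeta}{\mu^d}=\KL{\zeta}{\mu}-\int d\dd\zeta+\Lambda(d)$, we have
\begin{equation}\label{Ftau}
F_{\tau,d}(\zeta)=\max F_{\tau,d}-\tau\KL{\zeta}{\pi}.
\end{equation}
Choose $d_*\in\cD(\epsilon)$ with $\pi(W(d_*))\ge e^{-\ell}$, and set
\[
\rho=\pi(\,\cdot\mid W(d_*)),\qquad d'=\frac{d_*+(\tau-1)d}{\tau},\qquad\nu=\mu^{d'},\qquad g=\frac{f-d_*}{\tau}.
\]
Then $\pi\propto e^g\nu$. By Lemma \ref{stable}, Proposition \ref{compare} applies with $\bar r=r/\tau$ and with $\max\{1,L/\tau\}$ in place of $L$.

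If $\tau\le L$, then \eqref{cmp2} and \eqref{Ftau} give
\[
\phi(2\tau)\ge F_{2\tau,d'}(\rho)\ge F_{\tau,d}(\rho)-2\tau\KL{\rho}{\nu}\ge\max F_{\tau,d}-\tau\ell-16L\ell-16r^2/\tau.
\]
If $\tau\ge L$, then \eqref{cmp1} and \eqref{Ftau} give
\[
\log Z-R\ge\int f\dd\nu-\KL{\nu}{\mu}\ge F_{\tau,d}(\nu)\ge\max F_{\tau,d}-2\tau\ell-2r^2/\tau.
\]
Taking the supremum over $d$, we may replace $\max F_{\tau,d}$ by $\phi(\tau)$ in both conclusions. Let $j_0=\lceil\log_2L\rceil$. Use the first for $\tau=2^j$ with $0\le j<j_0$, and the second for $\tau=2^{j_0}<2L$. Summing gives
\[
R\le(6+16j_0)L\ell+32r^2.
\]
Since $6+16j_0\le22\log_2(2L)\le32\log(2L)$, this proves \eqref{quad}. \qed

\subsubsection{Proof of \eqref{lin}}

The argument is in the spirit of the multidirectional mean value inequality of Clarke and Ledyaev \cite{CL}. Fix $x\in W$ and an integer $T\ge1$, and let $z^0=x$. For $0\le t<T$, choose $d^t\in\cD(\epsilon)$ with $z^t\in W(d^t)$, and put
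\[
y^t=m(\mu^{d^t}),\qquad z^{t+1}=z^t+(y^t-x)/T.
\]
Each $z^t$ is a convex combination of $x,y^0,\dots,y^{t-1}$, so it lies in $W$. By \eqref{defL} and the Cauchy--Schwarz inequality,
\[
f(z^{t+1})-f(z^t)\ge\frac{d^t(y^t-x)-Mn\epsilon}{T}-\frac{Ln}{2T^2}.
\]
Here $d^t(y^t)=\KL{\mu^{d^t}}{\mu}+\Lambda(d^t)$. Let $\nu$ be the product measure with marginals $\nu_i=T^{-1}\sum_t(\mu^{d^t})_i$. Then $m(\nu)=z^T$, and convexity in each coordinate gives $\KL{\nu}{\mu}\le T^{-1}\sum_t\KL{\mu^{d^t}}{\mu}$. Sum over $t$, use $f(m(\nu))-\KL{\nu}{\mu}\le\Psi$, and let $T\to\infty$. We obtain
\[
f(x)\le\Psi+Mn\epsilon+\max_{d\in\cD(\epsilon)}\{d(x)-\Lambda(d)\}.
\]
Now exponentiate, bound the maximum by the sum, and integrate against $\mu$. \qed

\section{Proof of Theorem \ref{char}}\label{sec-char}

\subsection{Preliminaries}

Fix $\nu\in\mathcal P$, and write $\Phi=\Phi_\nu$ and $g=f-\sum_i\log(\mathrm{d}\nu_i/\mathrm{d}\mu_i)$. Then $\tmu\propto e^g\nu$, and $g$ satisfies \eqref{defK}.

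For a tuple $\theta=(\theta_i)$ of continuous functions on the $W_i$, and a tuple $\sigma=(\sigma_i)$ of signed measures of total mass zero, let
\[
\|\theta\|_\osc^2=\sum_i(\max\theta_i-\min\theta_i)^2,\qquad\|\sigma\|_\tv^2=\sum_i\sigma_i^+(W_i)^2,\qquad\langle\theta,\sigma\rangle=\sum_i\int\theta_i\dd\sigma_i.
\]
Then $\|\theta\|_\osc=\sup\{\langle\theta,\sigma\rangle:\|\sigma\|_\tv\le1\}$. For product probability measures $q$ and $q'$, we write $q'-q$ for the tuple $(q_i'-q_i)$.

Each $\sigma_i$ is $\sigma_i^+(W_i)$ times an average of measures $\delta_{y_i}-\delta_{y_i'}$. Averaging \eqref{defK} therefore gives
\begin{equation}\label{bilinear}
\Big|\sum_{i\ne j}\int g\dd\Big(\sigma_i\otimes\sigma_j'\otimes\bigotimes_{l\ne i,j}q_l\Big)\Big|\le K\|\sigma\|_\tv\|\sigma'\|_\tv.
\end{equation}
Define $\theta(q)$ by $\theta_i(q)(z)=\int g(x^{i,z})\dd q(x)$, and write $\theta(x)=\theta(\delta_x)$. Note that $\theta_i(q)$ does not depend on $q_i$. Differentiating along the product measures with marginals $q_i+t(q_i'-q_i)$, we get from \eqref{bilinear}
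\begin{gather}
\|\theta(q')-\theta(q)\|_\osc\le K\|q'-q\|_\tv,\label{lip}\\
\int g\dd q'\ge\int g\dd q+\langle\theta(q),q'-q\rangle-\frac K2\|q'-q\|_\tv^2.\label{taylor}
\end{gather}

Let $\nu^\theta$ be the product of the measures $\nu_i^\theta\propto e^{\theta_i}\nu_i$, and put
\[
\psi_i(\theta):=\log\int e^{\theta_i}\dd\nu_i-\int\theta_i\dd\nu_i=\KL{\nu_i}{\nu_i^\theta},\qquad\psi:=\sum_i\psi_i.
\]
The function $\psi$ is convex, and $\Phi(x)=\psi(\theta(x))$. By the Gibbs variational principle, every probability measure $\zeta$ on $W_i$ satisfies
\begin{equation}\label{gibbs}
\int\theta_i\dd(\zeta-\nu_i)-\KL{\zeta}{\nu_i}\le\psi_i(\theta),\qquad\text{with equality for }\zeta=\nu_i^\theta.
\end{equation}
Jensen's inequality, Hoeffding's lemma and Pinsker's inequality give
\begin{equation}\label{psi}
0\le\psi(\theta')-\psi(\theta)-\langle\theta'-\theta,\nu^\theta-\nu\rangle\le\tfrac18\|\theta'-\theta\|_\osc^2,\qquad\|\nu^\theta-\nu\|_\tv^2\le\tfrac12\psi(\theta).
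\end{equation}
In particular
\begin{equation}\label{triangle}
\psi(\theta')\le2\psi(\theta)+\tfrac14\|\theta'-\theta\|_\osc^2.
\end{equation}

Finally, let $b_j(x):=\max_z|\langle\theta(x^{j,z})-\theta(x),\nu^{\theta(x)}-\nu\rangle|$. Then
\begin{equation}\label{self}
-b_j(x)\le\Phi(x^{j,z})-\Phi(x)\le b_j(x)+\frac{K^2}{8},\qquad\sum_jb_j(x)^2\le\frac{K^2}{2}\Phi(x).
\end{equation}
The first statement follows from \eqref{psi} and \eqref{lip}. For the second, use \eqref{bilinear} with $q=\delta_x$, $\sigma=\nu^{\theta(x)}-\nu$ and $\sigma_j'=\pm b_j(x)(\delta_{z_j}-\delta_{x_j})$, where $z_j$ attains the maximum, and then use \eqref{psi}.

\subsection{The lower bound on $S$}

Let $\rho\propto e^{-\Phi/K^2}\tmu$. Take independent $X\sim\rho$, $Y\sim\nu$, and uniform variables $T_1,\dots,T_n$ on $[0,1]$. Let $X_i^t=Y_i$ if $T_i\le t$, and $X_i^t=X_i$ otherwise. Thus the coordinates are replaced in random order, as in \cite{Cha}. Put $\varphi(t)=\E\Phi(X^t)$. By the definition of $\rho$,
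\begin{equation}\label{rho}
\KL{\rho}{\tmu}+K^{-2}\varphi(0)=-\log\int e^{-\Phi/K^2}\dd\tmu\le-\log\int e^{-\Phi}\dd\tmu.
\end{equation}

\begin{lemma}\label{chain}
We have $\KL{\nu}{\tmu}\le\KL{\rho}{\tmu}+\int_0^1\varphi(t)\dd t$.
\end{lemma}

\begin{proof}
Condition on the $T_j$. Let $\zeta_i$ be the law of $X_i$ given $\{X_j:T_j>T_i\}$. The function $\theta_i(X^{T_i})$ depends only on these variables and on $\{Y_j:T_j<T_i\}$. Telescoping and using \eqref{gibbs},
\[
\E g(X)-\E g(Y)=\sum_i\E\int\theta_i(X^{T_i})\dd(\zeta_i-\nu_i)\le\sum_i\E\KL{\zeta_i}{\nu_i}+\sum_i\E\psi_i(\theta(X^{T_i})).
\]
The first sum is $\KL{\rho}{\nu}$, by the chain rule. Since $\theta_i(X^t)$ does not depend on $T_i$, the second sum averages over the $T_j$ to $\int_0^1\varphi(t)\dd t$. It remains to note that $\KL{\nu}{\tmu}-\KL{\rho}{\tmu}=\E g(X)-\E g(Y)-\KL{\rho}{\nu}$.
\end{proof}

\begin{lemma}\label{growth}
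For $t\in[0,1]$ we have $\varphi(t)\le(1+5K\sqrt t)^2\varphi(0)$.
\end{lemma}

\begin{proof}
Let $\rho_j^x=u_j^x\nu_j$ be the conditional law of the $j$th coordinate under $\rho$, given the others. Put $a_j(x)=\Phi(x)-\min_z\Phi(x^{j,z})$. By \eqref{self}, $0\le a_j\le b_j$. We use the Hellinger distance, normalized by $\Hel^2(P,P')=\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dP'})^2\le\min\{2,\KL{P}{P'}\}$.

We first claim that
\begin{equation}\label{hel}
\Hel^2(\rho_j^x,\tmu_j^x)\le11K^{-4}\int b_j(x^{j,z})^2\dd\rho_j^x(z).
\end{equation}
Let $v(z)=a_j(x^{j,z})/K^2$, so that $\tmu_j^x\propto e^v\rho_j^x$. If $\max v\le1$, then
\[
\KL{\rho_j^x}{\tmu_j^x}\le\int(e^v-1-v)\dd\rho_j^x\le\int v^2\dd\rho_j^x,
\]
and \eqref{hel} follows. Otherwise $z\mapsto\Phi(x^{j,z})$ has oscillation greater than $K^2$. Then \eqref{self} forces $b_j(x^{j,z})\ge7K^2/16$ for every $z$, and the right side of \eqref{hel} exceeds $2$. This proves the claim.

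By \eqref{hel} and \eqref{self}, $\sum_j\E\Hel^2(\rho_j^X,\tmu_j^X)\le\frac{11}{2}\varphi(0)$. Also $\sum_j\E\Hel^2(\nu_j,\tmu_j^X)\le\varphi(0)$. Since $(1-u)_+\le2|1-\sqrt u|$, the triangle inequality gives
\[
\mathcal I:=\sum_j\E\int(1-u_j^X)_+^2\dd\nu_j\le4\big(1+\sqrt{11/2}\big)^2\varphi(0)\le50\varphi(0).
\]

The function $\varphi$ is a polynomial. Differentiating it, and conditioning the $j$th term on $(X_l,Y_l,T_l)_{l\ne j}$, we get
\[
\varphi'(t)=\sum_j\E\big[\Phi((X^t)^{j,Y_j})-\Phi((X^t)^{j,X_j})\big]=\sum_j\E\int a_j((X^t)^{j,z})\,(1-u_j^X(z))\dd\nu_j(z).
\]
Restricting to the event $\{T_j\le t\}$ shows that $\E a_j(X^t)^2\ge t\,\E a_j((X^t)^{j,Y_j})^2$. As $a_j\ge0$, the Cauchy--Schwarz inequality and \eqref{self} now give
\[
\varphi'(t)\le\Big(\frac1t\sum_j\E a_j(X^t)^2\Big)^{1/2}\mathcal I^{1/2}\le5K\sqrt{\varphi(t)\varphi(0)/t}.
\]
Integrate the resulting bound on $(\sqrt{\varphi+\delta})'$, and let $\delta\downarrow0$.
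\end{proof}

Since $\int_0^1(1+5K\sqrt t)^2\dd t\le21K^2$, the two lemmas and \eqref{rho} give
\[
R\le\KL{\nu}{\tmu}\le\KL{\rho}{\tmu}+21K^2\varphi(0)\le-21K^4\log\int e^{-\Phi}\dd\tmu.
\]
Taking the infimum over $\nu\in\mathcal P$ proves the first inequality in \eqref{two}.

\subsection{The upper bounds on $S$}

Product probability measures on $W$ form a weakly compact set, and relative entropy is lower semicontinuous. So some product measure $\nu$ satisfies $\KL{\nu}{\tmu}=R$. Optimality in each coordinate gives
\begin{equation}\label{fixed}
\frac{\mathrm d\nu_i}{\mathrm d\mu_i}(z)\propto\exp\int f(x^{i,z})\dd\nu(x).
\end{equation}
Hence $\nu\in\mathcal P$, and with this version of the densities each $\theta_i(\nu)$ is constant. We use this $\nu$ from now on, and take $Y\sim\nu$. By the Gibbs variational principle,
\begin{equation}\label{SR}
S\le R+\E\Phi(Y).
\end{equation}
For $B\subset[n]$, let $q^B$ be the product measure with marginals $\nu_i$ for $i\in B$ and $\delta_{Y_i}$ for $i\notin B$. Write $\theta^B=\theta(q^B)$.

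\begin{lemma}\label{subset}
Let $B$ contain each index independently with probability $s\in(0,1]$, independently of $Y$. Then $\E\psi(\theta^B)\le2KR/s$.
\end{lemma}

\begin{proof}
Fix $B$. Since $R=\log\int e^g\dd\nu-\int g\dd\nu$, Jensen's inequality gives
\[
R\ge\E\Big[\log\int e^g\dd q^B-\int g\dd q^B\Big].
\]
Define a product measure $q'$ by $q_i'=\nu_i+K^{-1}(\nu_i^{\theta^B}-\nu_i)$ for $i\in B$, and $q_i'=\delta_{Y_i}$ otherwise. By \eqref{taylor}, the convexity of relative entropy, the equality case of \eqref{gibbs}, and Pinsker's inequality,
\[
\log\int e^g\dd q^B\ge\int g\dd q'-\KL{q'}{q^B}\ge\int g\dd q^B+\Big(\frac1K-\frac1{4K}\Big)\sum_{i\in B}\psi_i(\theta^B).
\]
Thus $\E\sum_{i\in B}\psi_i(\theta^B)\le2KR$. Now average over $B$, noting that $\theta_i^B$ does not depend on whether $i\in B$.
\end{proof}

\subsubsection{General functions}

Given $Y$, the mean of $\theta^B$ is $\theta(q)$, where $q_i=(1-s)\delta_{Y_i}+s\nu_i$. By \eqref{lip}, $\|\theta(q)-\theta(Y)\|_\osc\le Ks\sqrt n$. So \eqref{triangle}, the convexity of $\psi$ and Lemma \ref{subset} give
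\[
\E\Phi(Y)\le4KR/s+K^2s^2n/4.
\]
Take $s=\min\{1,(R/n)^{1/3}\}$, or let $s\to0$ if $R=0$. With \eqref{SR}, this proves the second inequality in \eqref{two}.

\subsubsection{Interactions of order $k$}

\begin{lemma}\label{tail}
Let $\xi$ be continuous on $W$, with $\E\xi(Y)=0$ and $\sum_j\max_z(\xi(x^{j,z})-\xi(x))^2\le K^2$ for all $x$. Put $C_0=e^{K^2+2}$. Then, writing $\xi$ for $\xi(Y)$,
\[
\E[e^\xi-1-\xi]\le C_0\,\E\xi^2,\qquad\E\xi^2\le C_0\,\E\min\{\xi^2,1\}.
\]
\end{lemma}

\begin{proof}
We use the following consequence of the modified logarithmic Sobolev inequality \cite[Theorem 6.6]{BLM}. For continuous $u$ on $W$,
\begin{equation}\label{mlsi}
\E[ue^u]-\E[e^u]\log\E[e^u]\le\frac12\E\Big[e^{u(Y)}\sum_j\big(u(Y)-\min_zu(Y^{j,z})\big)^2\Big].
\end{equation}
With $u=\lambda\xi$, it shows that $\lambda^{-1}\log\E e^{\lambda\xi}$ has derivative at most $K^2/2$ for $\lambda>0$. Hence $\E e^\xi\le e^{K^2/2}$.

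Next take $u=(\xi-1)_+$ and $v=\E[e^u1_{u>0}]$. Then $1\le\E e^u\le1+v\le1+e^{K^2/2-1}\le e^{K^2/2}$. The sum in \eqref{mlsi} is at most $K^21_{u>0}$, so
\[
\E[ue^u]\le(1+v)\log(1+v)+K^2v/2\le(1+K^2)v.
\]
If $v>0$, apply Jensen's inequality to $e^{-u}$ under the probability measure $v^{-1}e^u1_{u>0}\,\nu$. It gives $\PP(u>0)/v\ge e^{-1-K^2}$. Therefore
\[
\E[e^\xi1_{\xi>1}]\le C_0\,\PP(\xi>1),
\]
and the same holds for $-\xi$. Both claims follow, because $e^t-1-t\le t^2$ for $t\le1$, and $t^2\le e^{|t|}$ for all $t$.
\end{proof}

Let $\xi_i^B(z)=\theta_i^B(z)-\int\theta_i^B\dd\nu_i$ and $\xi_i=\xi_i^\emptyset$. For fixed $i$, $z$ and $B$, these are functions of $Y$, and $\xi_i^B(z)$ is the conditional expectation of $\xi_i(z)$ given $(Y_j)_{j\notin B}$. They have mean zero, because $\theta_i(\nu)$ is constant. The function $\xi_i(z)$ satisfies the hypothesis of Lemma \ref{tail}, by \eqref{bilinear} with $\sigma_i=\delta_z-\nu_i$ and the other components of $\sigma$ zero. By Jensen's inequality, so does $\xi_i^B(z)$.

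We have $\psi_i(\theta^B)=\log\big(1+\int(e^{\xi_i^B}-1-\xi_i^B)\dd\nu_i\big)$. Also $e^t-1-t\ge e^{-1}\min\{t^2,1\}$ for all $t$, and $\log(1+t/e)\ge t/4$ on $[0,1]$. So Lemma \ref{tail} gives
\begin{equation}\label{var}
\E\Phi(Y)\le C_0\mathcal V,\qquad\sum_i\E\int(\xi_i^B)^2\dd\nu_i\le4C_0\,\E\psi(\theta^B),\qquad\text{where }\mathcal V:=\sum_i\E\int\xi_i^2\dd\nu_i.
\end{equation}

The terms of $f$ that do not involve coordinate $i$ cancel in $\xi_i(z)$. Hence the orthogonal (Hoeffding) decomposition of $\xi_i(z)$ has components only on sets $U$ with $|U|\le k-1$. The function $\xi_i^B(z)$ keeps the components with $U\cap B=\emptyset$. For $s=1/k$, this event has probability at least $1/e$, so $\E\xi_i(z)^2\le e\,\E\xi_i^B(z)^2$. By \eqref{var} and Lemma \ref{subset},
\begin{equation}\label{VR}
\mathcal V\le8eKC_0\,kR.
\end{equation}
With \eqref{SR} and \eqref{var}, this gives $S\le(1+8eKC_0^2k)R$, which implies \eqref{kbody}. \qed

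\section{Proofs of applications}\label{sec-app}

\subsection{Proof of Theorem \ref{sharp}}\label{sec-sharp}

Let $I(u)=\frac{1+u}{2}\log(1+u)+\frac{1-u}{2}\log(1-u)$. Then $u^2/2\le I(u)\le u^2$ on $[-1,1]$, and $\Psi=\max_y\{f(y)-\sum_iI(y_i)\}$.

\begin{proof}[Proof of (i), (iv) and Remark \ref{rem}]
Let $n=2m$. Fix $\beta\ge1$ and $a\in[0,1/4]$, and put
\[
U(x)=\frac1m\sum_{j=1}^mx_{2j-1}x_{2j},\qquad f(x)=-\frac{\beta m}{2}(U(x)-a)^2.
\]
Let $P$ be the matrix that swaps the coordinates $2j-1$ and $2j$ for every $j$. Then $\nabla f=-\beta(U-a)Px$ and $\nabla^2f=-\frac\beta m(Px)(Px)^T-\beta(U-a)P$. The Hessian has norm at most $4\beta$ on $W$, so we may take $L=16\beta$ and $c_{ii}=\beta/m$. On $\{-1,1\}^n$, the set $W(0)$ is $\{\beta|U-a|\le\epsilon\}$.

Under $\mu$, $mU$ is a sum of $m$ independent signs. Each possible value $u$ of $U$ has probability $e^{-mI(u)+O(\log m)}$, and these values are spaced $2/m$ apart. Let $u_*\in[0,a]$ maximize the strictly concave function $G(u)=-\beta(u-a)^2/2-I(u)$. Then $\log Z=mG(u_*)+o(m)$, and $U\to u_*$ in $\tmu$-probability. Since $I'(a)\le1.1a$,
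\[
G(u_*)-G(a)\le\frac{I'(a)^2}{2\beta}\le\frac{a^2}{\beta},\qquad\beta(a-u_*)=I'(u_*)\le1.1a.
\]
Consequently, for $a>0$,
\[
\log(1/p(\beta/m))\le ma^2/\beta+o(m),\qquad p(2a)\to1.
\]
Also $\sum_iI(y_i)\ge|y|^2/2\ge mU(y)$, so $\Psi\le m\max_u\{-\beta(u-a)^2/2-u\}\le m(\frac1{2\beta}-a)$. As $G(u_*)\ge G(a)\ge-a^2$, we get
\[
\cE\ge m\Big(a-a^2-\frac1{2\beta}\Big)-o(m).
\]

For (i), take $\beta=L/16\ge4$ and $a=1/\beta$. For (iv), take $a=1/4$ and $\beta\ge4$. Then $R\ge m/16-o(m)$ by \eqref{ER}, while $S\le m/(16\beta)+o(m)$ by \eqref{Sp} with $\epsilon=\beta/m$. Now let $\beta\to\infty$ slowly enough with $n$.

The function in Remark \ref{rem} has $a=0$ and $\beta=1$. Its gradients include the $2^m$ sign vectors that are constant on each pair, which gives the claims about coverings and widths. The density of $\tmu$ decreases in $|U|$, so $p(2/\sqrt m)\ge\mu(|U|\le2/\sqrt m)\ge3/4$. Hence \eqref{ball} gives $\cE=O(1)$.
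\end{proof}

\begin{proof}[Proof of (ii)]
We give two examples, and the one with the larger error proves the claim. The first is $f=\epsilon\sum_{j\le n/2}x_{2j-1}x_{2j}$. It satisfies \eqref{defL} with $L=1$ and has $\cD(\epsilon)=\{0\}$ and $\Psi=0$. So $\cE=\lfloor n/2\rfloor\log\cosh\epsilon\ge cn\epsilon^2$.

For the second, take $k=\lfloor\ell/\log(n+1)\rfloor$ disjoint blocks $b\subset[n]$ of size $m=\lfloor n/k\rfloor$. Since $1\le k\le n\epsilon$, we have $m\ge1/(2\epsilon)\ge2$. So $\beta:=\min\{L/4,\epsilon m/2\}$ lies in $[1/4,m]$. Put $s_b=\sum_{i\in b}x_i$ and
\[
f(x)=\frac{\beta}{2m}\sum_b\Big(\sum_{i\in b}x_i^2-s_b^2\Big).
\]
Then $c_{ii}=0$ and all eigenvalues of $\nabla^2f$ are at least $-\beta$, so \eqref{defL} holds. For $i\in b$ we have $f_i=\beta(x_i-s_b)/m$. Dropping $x_i$ and rounding $s_b$ to $\{-m,-m+2,\dots,m\}$ changes this by at most $2\beta/m\le\epsilon$. Hence we may take $|\cD(\epsilon)|\le(m+1)^k\le e^\ell$. Also $\Psi=0$, since $f(y)\le|y|^2/2$.

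Under $\mu$, the variable $\chi=(1-s_b^2/m)/2$ has mean zero, variance at least $1/4$, and fourth moment bounded by an absolute constant. By the Paley--Zygmund inequality, $\PP(|\chi|\ge1/4)\ge c$, and so $\log\E e^{\chi/4}\ge c$. Jensen's inequality now gives
\[
\cE=k\log\E e^{\beta\chi}\ge4k\beta\log\E e^{\chi/4}\ge c\min\{L\ell/\log n,\ n\epsilon\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
Split $[n]$ into blocks $b$ of size $k$, and let $f=k^{-1}\sum_b\prod_{i\in b}x_i$. Then \eqref{defK} holds with $K=4$. Since $\tmu$ is not a product measure,
\[
0<R\le\KL{\mu}{\tmu}=\frac nk\log\cosh(1/k)\le\frac{n}{2k^3}.
\]
Let $t=\tanh(1/k)\ge0.9/k$. For $x\in\{-1,1\}^n$ and $i\in b$, the mean of $\tmu_i^x$ is $t\prod_{j\in b\setminus\{i\}}x_j$. Given $\nu\in\mathcal P$, choose signs $\omega_i$ with $\omega_im(\nu_i)\le0$. Let $N_b$ count the $i\in b$ with $\prod_{j\in b\setminus\{i\}}x_j=\omega_i$. By Pinsker's inequality, $\Phi_\nu\ge\sum_bt^2N_b/2$.

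Under $\tmu$ the blocks are independent, and any $k-1$ coordinates of a block are independent uniform signs. So $\E N_b=k/2$. As $t^2N_b/2\le1$, we get $\E e^{-t^2N_b/2}\le1-t^2k/8$. Therefore $S\ge nt^2/8\ge n/(10k^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{cov}}

El Alaoui and Montanari \cite{EM} derived the decomposition of \cite{El2} by observing $X$ through a Gaussian channel. We observe the gradient instead. Let $X\sim\tmu$, $v=L/(4M^2)$ and $U=\nabla f(X)+\sqrt v\,G$, where $G$ is an independent standard Gaussian vector. Let $\rho_U$ be the law of $X$ given $U$, which has a bounded density with respect to $\mu$. Let $d(U)$ be the best affine predictor of $\nabla f(X)$ from $U$.

Gaussian laws maximize entropy for a given covariance, so the mutual information of $X$ and $U$ satisfies
\[
\E\KL{\rho_U}{\tmu}\le\tfrac12\log\det(I+\Sigma/v).
\]
Since $t/(1+t)\le\log(1+t)$, we also have
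\[
\E|\nabla f(X)-d(U)|^2=v\tr\big(\Sigma(\Sigma+vI)^{-1}\big)\le v\log\det(I+\Sigma/v).
\]
For each value of $U$, apply \eqref{cmp1} and Lemma \ref{stable} with $\rho=\rho_U$ and $\nu=\mu^{d(U)}$. This gives
\[
R\le2L^2\KL{\rho_U}{\tmu}+4LM^2\int|\nabla f-d(U)|^2\dd\rho_U+4LM^4\sum_ic_{ii}^2.
\]
Take expectations and use \eqref{ER}. \qed

\subsection{Proof of Theorem \ref{spin}}

Let $W_i$ be the Euclidean unit ball, and put $Q=A_n\otimes J$. Then $M=2$, $c_{ii}=0$ and $\cE=R$. Condition \eqref{defL} holds with the stated $L$, and $\Sigma=Q\operatorname{Cov}(\tmu)Q$.

Let $s_a$ be the diagonal entries of $\operatorname{Cov}(\tmu)$ in an orthonormal eigenbasis of $Q$, so that $\sum_as_a\le n$. By Theorem \ref{cov} and Hadamard's inequality,
\[
\cE\le2L^2\sum_a\log\big(1+16\lambda_a^2s_a/L\big)\le2L^2\sum_a\big(16\epsilon^2s_a/L+2\log_+(|\lambda_a|/\epsilon)\big).
\]
This proves \eqref{spinbound}. Since $\log_+t\le t^2$, it also shows that $\tr(A_n^2)=o(n)$ implies $\cE=o(n)$ when $\|A_n\|_\op$ is bounded.

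We now prove the lower bounds. The matrices in \eqref{defK} have entries $A_n(i,j)u_i^TJv_j$ with $|u_i|,|v_j|\le2$. So we may take $K=\max\{1,4\|Q\|_\op\}$, which is bounded under either hypothesis. Let $\nu$ be the minimizer used in \eqref{fixed}, let $y$ be its mean, and let $\Sigma_i$ be the covariance of $\nu_i$. Then $\nu_i$ is the exponential tilt of $\mu_1$ by $h+(Qy)_i$, and
\[
\xi_i(z)=\sum_jA_n(i,j)(z-y_i)^TJ(Y_j-y_j).
\]
By \eqref{VR} with $k=2$, there is a $c>0$ independent of $n$ such that
\[
\cE\ge c\,\mathcal V=c\sum_{i,j}A_n(i,j)^2\tr(\Sigma_iJ\Sigma_jJ).
\]
Each trace is nonnegative and is monotone in $\Sigma_i$ and in $\Sigma_j$.

Fix $T>0$, and call $i$ good if $|(Qy)_i|\le T$. For good $i$ we have $\mathrm d\nu_i/\mathrm d\mu_1\ge e^{-2(T+|h|)}$, and hence $\Sigma_i\succeq e^{-2(T+|h|)}\Sigma_0$. At most $n\|Q\|_\op^2/T^2$ indices are not good, and each row of $A_n$ has Euclidean norm at most $\|A_n\|_\op$. Therefore
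\[
\cE\ge c\,e^{-4(T+|h|)}\tr\big((\Sigma_0J)^2\big)\Big(\tr(A_n^2)-2n\|A_n\|_\op^2\|Q\|_\op^2/T^2\Big).
\]
Here $\tr((\Sigma_0J)^2)>0$, because $\Sigma_0J\Sigma_0\ne0$. If $\tr(A_n^2)\ge\delta n$ along a subsequence, a large fixed $T$ shows that $\cE/n$ is bounded away from zero along it. If $\max_i\sum_j|A_n(i,j)|$ is bounded, then all indices are good for a fixed $T$. The subtracted term is then absent, and $\cE\ge c\tr(A_n^2)$. \qed

\end{document}
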